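\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\SA}{\mathscr A}
\newcommand{\SB}{\mathscr B}
\newcommand{\SC}{\mathscr C}
\newcommand{\SE}{\mathscr E}
\newcommand{\SO}{\mathscr O}
\newcommand{\SX}{\mathscr X}
\newcommand{\SY}{\mathscr Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\WY}{\widetilde Y}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Smoothable ropes and limits of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallego, Gonz\'alez and Purnaprajna proved that a rope on a smooth curve is smoothable if its conormal bundle is the trace zero module of a smooth irreducible cover. We turn this into a criterion: a rope of multiplicity at most $3$, on a curve of any genus, is smoothable if and only if its conormal bundle is a limit of such modules, the base curve being allowed to vary. The bound $3$ is sharp. In every multiplicity $m\ge4$ we smooth ropes whose conormal bundle is stable and is not such a limit, and we show that smoothability depends on the extension class. In multiplicity $4$ we also find a bundle which is not such a limit, although every rope with that conormal bundle is smoothable.
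\end{abstract}

\maketitle

\section{Introduction}

This article asks whether finite covers account for all smoothable ropes. In its first half we prove that they do in multiplicities $2$ and $3$. In its second half we prove that they do not in any higher multiplicity, by constructing smoothings of a new kind.

\medskip

A \emph{rope} of multiplicity $m\ge2$ on a smooth irreducible projective curve $Y$ is a scheme $\WY$ with $\WY_{\rm red}=Y$ whose nilradical $\SE$ has square zero and is locally free of rank $m-1$ on $Y$. One calls $\SE$ the \emph{conormal bundle}. Ropes with conormal bundle $\SE$ are classified by their extension class in $H^1(T_Y\otimes\SE)$, and the class $0$ gives the \emph{split} rope (see \cite{BE}, \cite{Go}). The classes of the smoothable ropes form a closed cone
$$\Sigma(Y,\SE)\subset H^1(T_Y\otimes\SE),$$
which may be empty. The main theorem of Gallego, Gonz\'alez and Purnaprajna \cite[Theorem 2.4 and Corollary 2.7]{GGP} says that this cone is the whole space under the hypothesis
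\begin{itemize}
\item[$(*)$] $\SE$ is the trace zero module of a smooth irreducible cover of $Y$.
\end{itemize}
Smoothability is a closed condition and $(*)$ is not. The natural candidate for a necessary and sufficient condition is therefore the closure of $(*)$, made precise in Definition~\ref{limit}:
\begin{itemize}
\item[$(**)$] $(Y,\SE)$ is a limit of pairs $(Y_t,\SE_t)$ which satisfy $(*)$.
\end{itemize}
This weaker condition still makes every rope smoothable (Proposition~\ref{suff}). Our main results determine the multiplicities in which it is also necessary.
\begin{enumerate}
\item \emph{A rope of multiplicity $m\le3$ is smoothable if and only if $(Y,\SE)$ satisfies $(**)$.} Thus $\Sigma(Y,\SE)$ is empty or the whole space. There is no hypothesis on $Y$ or on $\SE$ (Theorem~\ref{main}).
\item \emph{For every $m\ge4$ and every sufficiently large genus, there are a curve $Y$ and a stable bundle $\SE$ of rank $m-1$ for which the split rope is smoothable and the general rope is not.} These pairs do not satisfy $(**)$ (Theorem~\ref{sharp}).
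\item \emph{A general curve of genus $2$ carries a bundle $\SE$ of rank $3$ which does not satisfy $(**)$, and for which every rope is smoothable} (Theorem~\ref{genus2}). So the conclusion of the theorem of \cite{GGP} holds beyond the closure of its hypothesis.
\end{enumerate}
Corollary~\ref{explicit} makes (1) explicit for all ribbons and for a class of triple ropes, and Corollary~\ref{embedded} is the version for ropes in projective space. Proposition~\ref{det} gives a necessary condition in all multiplicities.

\medskip

Ribbons, that is, ropes of multiplicity $2$, were smoothed by means of double covers by Fong \cite{Fo} on $\PP^1$ and by Gonz\'alez \cite{Go} in any genus. Ropes on $\PP^1$ of nonnegative arithmetic genus were shown to be smoothable in \cite[Theorem 4.5]{GGP} for $m=3$, and by Ballico, Gasparim and K\"oppe \cite{BGK} for all $m\ge 3$. Both proofs specialize the conormal bundle, and Proposition~\ref{suff} is their argument with a moving base curve. Deopurkar and Patel \cite{DP} proved that, on a curve of genus at least $2$, the general stable bundle of given rank and sufficiently negative degree satisfies $(*)$. Every bundle of that rank and degree then satisfies $(**)$, so our results concern the remaining degrees. The works just mentioned give sufficient conditions. We know of no earlier criterion for an individual triple rope on a curve of arbitrary genus, nor of an earlier smoothable rope which fails $(**)$.

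\medskip

All three results rest on one operation, a formal version of Schiffer variation. We cut a degenerating family into two open pieces and glue them again, after moving each sheet slightly along $Y$. In multiplicity at most $3$ this leaves the conormal bundle of the limit unchanged, and it can be used to convert any smoothing into a family of covers. With four or more sheets it can change the conormal bundle in ways that families of covers cannot.

Section~\ref{sec.reglue} sets up this operation. Sections~\ref{sec.low}, \ref{sec.high} and \ref{sec.two} prove (1), (2) and (3). In Section~\ref{sec.high} we borrow two ideas from Dr\'ezet: the description of primitive multiple curves by nonabelian cocycles \cite{Dr1}, and their smoothing by way of reducible curves \cite{Dr2}. In Section~\ref{sec.two} we compare two limits of a vector bundle in the manner of Langton \cite{La}.

\medskip

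\noindent{\bf Conventions.} The ground field $\kk$ is algebraically closed and has characteristic zero. We put $R=\kk[[t]]$ and $K=\kk((t))$. The letter $Y$ always denotes a smooth irreducible projective curve. A \emph{cover} is a finite flat morphism. A \emph{family} is a flat projective $R$--scheme whose fibers have pure dimension $1$. A curve is \emph{smoothable} if it is the special fiber of a family with smooth, geometrically connected generic fiber.

\section{Regluing of families of curves}\label{sec.reglue}

The purpose of this section is Proposition~\ref{reglue}, which produces new degenerations from a given one. First we collect some standard facts. Part (1) below shows that our notion of smoothability agrees with that of \cite{GGP}.

\begin{lemma}\label{standard}
\begin{enumerate}
\item A curve $C\subset\PP^r$ with $H^1(\SO_C(1))=0$ is smoothable if and only if its Hilbert point is in the closure of the locus of smooth irreducible curves.
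\item For a flat projective morphism of noetherian $\kk$--schemes whose fibers are curves, the points with smoothable geometric fiber form a closed set.
\item A reduced connected projective curve whose singularities have embedding dimension at most $3$ is smoothable.
\item The set $\Sigma(Y,\SE)$ is a closed cone. It contains $0$ if $\SE$ is the trace zero module of a cover $\pi\colon X\to Y$ with $X$ smoothable.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the bundle $\SO_C(1)$ and its sections lift to any deformation of $C$ over $R$, so every smoothing can be embedded. The converse is clear. For (2), embed the fibers with $H^1(\SO(1))=0$, locally on the base, and apply (1); the closure in the Hilbert scheme commutes with extension of the ground field. In (3) the singularities are smoothable by \cite{Sc}, and local deformations of a reduced projective curve extend to global ones. The first claim of (4) follows from (2), because proportional nonzero classes give isomorphic ropes. For the second, the subalgebra $\SO_Y[t]\oplus t\SE[t]$ of $\pi_*\SO_X[t]$ degenerates $X$ to the split rope.
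\end{proof}

\begin{definition}\label{model}
A \emph{model over $Y$} is a finite morphism of families $\nu\colon\SX\to\SC$ which is an isomorphism on generic fibers, and whose special fiber $X\to C$ has $X$ reduced and connected and $C_{\rm red}=Y$.
\end{definition}

A model induces a cover $\pi\colon X\to Y$. We write $\SA\subset\SB$ for the $t$--adic completions of $\SO_\SC\subset\nu_*\SO_\SX$. They are sheaves on $Y$, and
$$\SA/t\SA=\SO_C,\qquad \SB/t\SB=\pi_*\SO_X,\qquad t^n\SB\subset\SA\ \text{ for } n\gg0 .$$

An \emph{atlas} $(U,W,x)$ consists of affine open sets with $Y=U\cup W$, such that $\pi$ is \'etale over $V=U\cap W$, and of an \'etale function $x\colon V\to\mathbf A^1$. One obtains an atlas by taking $U=Y-\{p\}$ and letting $W$ be a small neighborhood of $p$. Given an atlas, put $A=\SA(V)$ and $B=\SB(V)$, and choose a lift $\tilde x\in B$ of $x$. Each $B/t^nB$ is \'etale over $R[\tilde x]/(t^n)$, so $d/d\tilde x$ extends uniquely to an $R$--derivation $\partial$ of $B$. For $\varepsilon\in tB$, Taylor's formula
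\begin{equation}\label{taylor}
\theta_\varepsilon(b)=\sum_{n\ge0}\frac{\varepsilon^n\,\partial^nb}{n!}
\end{equation}
defines an $R$--automorphism of $B$. It is the identity modulo $tB$ and sends $\tilde x$ to $\tilde x+\varepsilon$. When it preserves $A$, it need not be the identity modulo $tA$.

\begin{proposition}\label{reglue}
Assume that $\theta=\theta_\varepsilon$ maps $A$ into $A$ and induces an automorphism $\bar\theta$ of $A/tA$. Then gluing the formal completions over $U$ and over $W$ by $\theta$ yields a model $\SX'\to\SC'$ over $Y$. Its special fiber is $X\to C'$, where $C'$ is obtained by gluing $C|_U$ to $C|_W$ by $\bar\theta$. Moreover:
\begin{enumerate}
\item if the generic fiber of $\SC$ is smooth, then $\SC'$ is a smoothing of $C'$;
\item if $X$ has only planar singularities, then $C'$ is smoothable.
\end{enumerate}
\end{proposition}

\begin{proof}
By completeness $\theta$ is an automorphism of $A$. It induces the identity on $V$, since $\SO_Y(V)$ is the image of $A$ in $B/tB$. Gluing gives sheaves $\SA'\subset\SB'$ on $Y$, with $\SA'/t\SA'=\SO_{C'}$ and $\SB'/t\SB'=\pi_*\SO_X$. The formal scheme $(Y,\SA')$ is flat and proper over $R$, and an ample line bundle on $C'$ lifts to it because $H^2(\SO_{C'})=0$. By \cite[5.1.4 and 5.4.5]{EGA} it is the completion of a family $\SC'$, and $\SB'$ comes from a finite morphism $\SX'\to\SC'$. This is a model, since $t^n\SB'\subset\SA'$. Its generic fiber is geometrically connected, since $h^0(\SO_X)=1$.

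The generic fiber of $\SC$ is smooth if and only if the first Fitting ideal of $\Omega_{\SC/R}$ contains a power of $t$. By properness this can be checked locally on the formal completion, where $\SC$ and $\SC'$ are isomorphic. This proves (1). In case (2), the geometric generic fiber of $\SX'$ is reduced with planar singularities, because these conditions are open. Now apply Lemma~\ref{standard}(3) and (2).
\end{proof}

\section{Smoothing of ropes and limits of covers}\label{sec.low}

Here we prove that $(**)$ characterizes the smoothable ropes of multiplicity at most $3$. We begin with what holds in all multiplicities.

\begin{definition}\label{limit}
The pair $(Y,\SE)$ satisfies $(**)$ if there are a smooth family $\SY$ with special fiber $Y$ and a vector bundle $\EE$ on $\SY$ with $\EE|_Y\simeq\SE$, such that $\EE_K$ is the trace zero module of a cover of $\SY_K$ by a smooth, geometrically connected curve.
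\end{definition}

\begin{proposition}\label{suff}
If $(Y,\SE)$ satisfies $(**)$, then every rope on $Y$ with conormal bundle $\SE$ is smoothable.
\end{proposition}

\begin{proof}
The map $H^1(T_{\SY/R}\otimes\EE)\to H^1(T_Y\otimes\SE)$ is onto, because the fibers of $\SY$ are curves. So the given rope is the special fiber of a family of ropes on $\SY$ with conormal bundle $\EE$. The geometric generic fiber satisfies $(*)$, and its arithmetic genus is the genus of the cover, which is nonnegative. It is smoothable by \cite[Corollary 2.7]{GGP}, and Lemma~\ref{standard}(2) applies.
\end{proof}

\begin{proposition}\label{det}
Let $\SC$ be a smoothing of a rope $\WY$ of multiplicity $m$ with conormal bundle $\SE$. After a base change $t\mapsto t^n$, the normalization $\SX\to\SC$ is a model over $Y$. The cover $\pi\colon X\to Y$ has degree $m$, and $\det\pi_*\SO_X\simeq\det\SE$. In particular $H^0((\det\SE)^{-2})\ne0$.
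\end{proposition}

\begin{proof}
Take $n$ divisible by the multiplicities of the components of the special fiber of the normalization of $\SC$. By Abhyankar's lemma, the new special fiber $X$ is generically reduced. It is reduced because $\SX$ is normal, and connected by Zariski's connectedness theorem.

The kernel and cokernel of $\SO_{\WY}\to\pi_*\SO_X$ are the kernel and cokernel of multiplication by $t$ on $\SB/\SA$. The latter is a coherent sheaf on a thickening of $Y$, whose Grothendieck group is that of $Y$ by d\'evissage. Hence $\SO_Y\oplus\SE$ and $\pi_*\SO_X$ have the same class in this group, that is, the same rank and determinant. The discriminant of $\pi$ is the required section.
\end{proof}

The bound $m\le3$ enters only through the next lemma, which describes a smoothing near the generic point of $Y$.

\begin{lemma}\label{local}
Let $\kappa\supset\kk$ be a field, let $\Lambda=\kappa[[t]]$, and let $\partial$ be an $R$--derivation of $\Lambda$. Let $A\subset B$ be $\Lambda$--algebras, both free of rank $m\in\{2,3\}$. Assume that $B$ is \'etale, so that $\partial$ extends to $B$, and that $A/tA$ is the direct sum of $\kappa$ and an ideal of square zero. Let $\mathfrak n$ be the maximal ideal of $A$ and let $e\in A$ have trace zero. Then $e\in\mathfrak n\subset tB$, and
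$$e^n\,\partial^n(\mathfrak n)\subset tA\qquad\text{for all } n\ge1 .$$
\end{lemma}

\begin{proof}
Since $B/tB$ is reduced, $\mathfrak n=A\cap tB$. By hypothesis $\mathfrak n^2\subset tA$. The assertions can be checked after a finite extension of $\kappa$, so we assume that $B=\Lambda^m$, with $\partial$ acting on each coordinate. Let $a\ge1$ be the largest integer with $A\subset\Lambda+t^aB$. Taking traces shows that $e\in t^aB$. In particular $e\in\mathfrak n$.

We claim that $A$ has a basis $1,y_1,\dots,y_{m-1}$ with $y_i\in\mathfrak n$ and $e^n\partial^ny_i\in tA$ for all $n\ge1$. This is enough. Indeed, $\mathfrak n$ is spanned over $\Lambda$ by $t$ and the $y_i$. If $y$ is one of these elements and $f\in\Lambda$, Leibniz's rule gives
$$e^n\partial^n(fy)\equiv(\partial^nf)\,e^ny\equiv0\pmod{tA}.$$

If $m=2$, take $y_1=t^a(0,1)$, which is killed by $\partial$. Let $m=3$. There is an element $y_1=t^av$ of $A$ such that two coordinates of $v$ differ by a unit. After reordering the coordinates, subtracting an element of $\Lambda$ and multiplying by a unit, we have $v=(0,1,\lambda)$. With $z=(0,0,1)$, the elements $1,v,z$ form a basis of $B$. Hence $A$ has a basis
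$$1,\qquad y_1=t^a(0,1,\lambda),\qquad y_2=t^bz\qquad(b\ge a).$$
Clearly $\partial y_2=0$. From $y_1^2\in tA$ we get
\begin{equation}\label{square}
t^{2a}\lambda(\lambda-1)z=y_1^2-t^ay_1\in tA .
\end{equation}
One of $\lambda$ and $\lambda-1$ is a unit, and every ideal of $\Lambda$ is stable under $\partial$. Therefore $\partial^n\lambda\in\lambda(\lambda-1)\Lambda$ for $n\ge1$. Since $e\in t^aB$ and $Bz=\Lambda z$, the element $e^n\partial^ny_1=t^a(\partial^n\lambda)e^nz$ is a $\Lambda$--multiple of \eqref{square}. This proves the claim.
\end{proof}

\begin{theorem}\label{main}
Let $\SE$ be a vector bundle of rank $1$ or $2$ on $Y$. The following are equivalent:
\begin{enumerate}
\item some rope on $Y$ with conormal bundle $\SE$ is smoothable;
\item every rope on $Y$ with conormal bundle $\SE$ is smoothable;
\item $(Y,\SE)$ satisfies $(**)$.
\end{enumerate}
\end{theorem}

\begin{proof}
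By Proposition~\ref{suff}, it remains to show that (1) implies (3). Let $\SX\to\SC$ be the model that Proposition~\ref{det} attaches to a smoothing of a rope $\WY$ with conormal bundle $\SE$. We shall reglue $\SC$ so that it becomes a cover of a deformation of $Y$.

\medskip
\noindent\emph{Step 1.} Local projections.

\smallskip\noindent
Let $U=Y-\{p\}$ and let $W$ be an affine neighborhood of $p$. Since $U$ and $W$ are smooth and affine, there are $R$--homomorphisms
$$\varphi_U\colon\SO_Y(U)[[t]]\to\SA(U),\qquad \varphi_W\colon\SO_Y(W)[[t]]\to\SA(W)$$
lifting the identity of $\SO_Y$. They are finite and locally free of rank $m$, because this holds modulo $t$ and the targets are complete and flat over $R$. Shrink $W$ so as to obtain an atlas $(U,W,x)$.

We regard $A\subset B$ as algebras over $\Lambda_V=\SO_Y(V)[[t]]$ through $\varphi_U$. Then $B$ is finite and \'etale over $\Lambda_V$. Write
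$$\varphi_W(x)=\tilde x+e,\qquad \tilde x\in\Lambda_V,\quad e\in A\ \text{ of trace zero}.$$
The trace zero part of $A/tA$ is its nilradical $\SE(V)$. Hence $\tilde x\equiv x$ modulo $t$, and $e\in tB$. Let $h$ be the $R$--automorphism of $\Lambda_V$ which is the identity modulo $t$ and sends $x$ to $\tilde x$. Let $\theta=\theta_e$ be defined by \eqref{taylor} with $\partial=d/d\tilde x$. Then
\begin{equation}\label{compat}
\theta\circ\varphi_U\circ h=\varphi_W
\end{equation}
as maps $\Lambda_V\to B$, because both sides lift $\pi^*$ and they agree on the \'etale coordinate $x$.

\medskip
\noindent\emph{Step 2.} The automorphism $\theta$ preserves $A$ and acts trivially on $\SE$.

\smallskip\noindent
Put $\Lambda=\kk(Y)[[t]]$ and apply Lemma~\ref{local} to $A_\Lambda\subset B_\Lambda$, obtained by tensoring with $\Lambda$ over $\Lambda_V$. The map $A/tA\to A_\Lambda/tA_\Lambda$ is injective, so an element of $B\subset A[1/t]$ which lies in $tA_\Lambda$ lies in $tA$. The lemma and \eqref{taylor} therefore give
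$$\theta(a)-a\in tA,\qquad\theta(f)-f-e\,\partial f\in tA$$
for every $a\in A$ which reduces to an element of $\SE(V)$ and every $f\in\Lambda_V$. Thus $\theta(A)\subset A$, and $\bar\theta$ is the identity on $\SE(V)$ and on the quotient $\SO_Y(V)$. By Proposition~\ref{reglue}(1), regluing by $\theta$ gives a smoothing $\SC'$ of a rope $C'$ with the same conormal bundle $\SE$.

\medskip
\noindent\emph{Step 3.} The family of covers.

\smallskip\noindent
Glue the trivial formal deformations of $U$ and $W$ by $h$. The result is the completion of a smooth family $\SY$ with special fiber $Y$. By \eqref{compat}, the maps $\varphi_U$ and $\varphi_W$ glue to a finite flat morphism of formal schemes, which is the completion of a cover $\SC'\to\SY$. Let $\EE$ be its trace zero module. The special fiber $C'\to Y$ is a retraction of a rope, so $\EE|_Y$ is the nilradical $\SE$. The generic fiber of $\SC'$ is smooth and geometrically connected. Hence $(Y,\SE)$ satisfies $(**)$.
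\end{proof}

\begin{cor}\label{embedded}
Let $\WY\subset\PP^r$ be a rope of multiplicity $m$ on $Y$ with conormal bundle $\SE$, and assume that $H^1(\SO_Y(1))=H^1(\SE\otimes\SO_Y(1))=0$. If $(**)$ holds, then $\WY$ is a flat limit of smooth irreducible curves in $\PP^r$. For $m\le3$ the converse holds.
\end{cor}

\begin{proof}
We have $H^1(\SO_{\WY}(1))=0$. Combine Lemma~\ref{standard}(1) with Proposition~\ref{suff} and Theorem~\ref{main}.
\end{proof}

In the following cases the criterion reduces to the existence of one section. The sufficiency in (1) is essentially the theorem of \cite{Go}.

\begin{cor}\label{explicit}
Let $\WY$ be a rope on $Y$ with conormal bundle $\SE$.
\begin{enumerate}
\item If $\SE$ has rank $1$, then $\WY$ is smoothable if and only if $H^0(\SE^{-2})\neq0$ and $\SE\not\simeq\SO_Y$.
\item If $\SE$ has rank $2$ and $\WY$ is smoothable, then $H^0(S^3\SE^*\otimes\det\SE)\ne0$. The converse holds if every quotient line bundle of $\SE$ has degree greater than $\frac13\deg\SE$.
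\end{enumerate}
\end{cor}

\begin{proof}
Necessity in (1) follows from Proposition~\ref{det}: there $X$ is reduced and connected and has trace zero module $\SE$, so $H^0(\SE)=0$. By \cite{Mi}, triple covers with trace zero module $\SE$ correspond to binary cubic forms $f\in H^0(S^3\SE^*\otimes\det\SE)$, and the discriminant of $f$ defines the branch locus. So necessity in (2) follows from Theorem~\ref{main} and semicontinuity.

For the converses it suffices to find a reduced connected cover with trace zero module $\SE$. Such a cover embeds in the total space of $\SE^*$, so the split rope is smoothable by Lemma~\ref{standard}(3) and (4), and then $\WY$ is smoothable by Theorem~\ref{main}.

In (1), a nonzero section gives a reduced double cover, which is connected because $H^0(\SE)=0$. In (2), let $f\neq0$. If its discriminant vanishes, then generically $f=\ell^2\ell'$, where $\ell$ and $\ell'$ span line subbundles $P,P'\subset\SE^*$. Then $f$ is a section of $P^2\otimes P'\otimes\det\SE$, so $P^{-1}$ or $P'^{-1}$ has degree at most $\frac13\deg\SE$, against the hypothesis. Hence the cover is reduced and $\deg\SE\le0$. If it were disconnected we would have $\SE\simeq\SO_Y\oplus\det\SE$, again against the hypothesis.
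\end{proof}

\section{Smoothing of split ropes of higher multiplicity}\label{sec.high}

We now show that Theorem~\ref{main} fails in every multiplicity $m\ge4$. We first smooth a large family of split ropes. A count of parameters then shows that the ropes with the same conormal bundles are too many to be all smoothable.

Let $m\ge3$, let $x\colon Y\to\PP^1$ be a nonconstant map, and put $L=x^*\SO_{\PP^1}(1-m)$. Choose distinct $c_1,\dots,c_m\in\kk$. Let $W\subset Y$ be the open set where $x$ is \'etale and $x\notin\{c_1,\dots,c_m,\infty\}$. Fix $p\in W$ and put $U=Y-\{p\}$ and $V=U\cap W$. Consider the nonreduced cover
$$C=\Spec_Y(\SO_Y\oplus L\oplus\dots\oplus L^{m-1})$$
defined by the truncated symmetric algebra of $L$. A tuple $\psi=(\psi_1,\dots,\psi_{m-2})$ with $\psi_j\in L^j(V)$ defines an automorphism of $C|_V$ over $V$, by
$$y\longmapsto y\,(1+\psi_1+\dots+\psi_{m-2})\qquad(y\in L).$$
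Over any open set, the automorphisms over $Y$ which act trivially on the conormal bundle $L$ are exactly those of this form. Let $C_\psi\to Y$ be the cover obtained by gluing $C|_U$ to $C|_W$ by $\psi$. Its trace zero module $\SE_\psi$ is its nilradical, and is an iterated extension of $L,\dots,L^{m-1}$.

\begin{proposition}\label{primitive}
For every $\psi$, the curve $C_\psi$ and the split rope with conormal bundle $\SE_\psi$ are smoothable.
\end{proposition}

\begin{proof}
Put $P=\prod_i(x-c_i)$ and $s_i=P/(x-c_i)\in H^0(L^{-1})$. Let $z$ be the tautological section on the total space of $L^{-1}$, and define
$$X=\Big\{\prod_i(z-s_i)=0\Big\},\qquad\SC=\Big\{\prod_i(z-ts_i)=0\Big\}.$$
The curve $X$ is reduced and lies on a smooth surface. It is connected, because $s_i$ and $s_j$ both vanish where $x=c_k$, for $k\ne i,j$. Its sheets are disjoint over $V$. Multiplication by $t$ gives a model $X\times\Spec R\to\SC$ with special fiber $X\to C$, and $(U,W,x)$ is an atlas. Writing $\Lambda_V=\SO_Y(V)[[t]]$, we have
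$$B=\Lambda_V^{\,m},\qquad A=\Lambda_V[y],\qquad y=\frac zP=\Big(\frac t{x-c_1},\dots,\frac t{x-c_m}\Big).$$
The class of $y$ in $A/tA=\SO_Y(V)[y]/(y^m)$ generates $L|_V$.

Take $\tilde x=x$ and $\varepsilon=tu$, with $u\in A$. By \eqref{taylor}, $\theta_\varepsilon(f)-f\in tA$ for $f\in\Lambda_V$. Moreover
$$\theta_\varepsilon(y)=\Big(\frac t{x+tu_i-c_i}\Big)_i=\frac y{1+uy},$$
which lies in $A$ because $y$ is nilpotent modulo $tA$. So $\theta_\varepsilon$ preserves $A$, and $\bar\theta_\varepsilon$ is the $\SO_Y(V)$--linear automorphism $y\mapsto y/(1+uy)$. Every $\psi$ is obtained from a suitable $u$. Thus $C_\psi$ is smoothable by Proposition~\ref{reglue}(2), and the split rope is smoothable by Lemma~\ref{standard}(4).
\end{proof}

\begin{theorem}\label{sharp}
Let $m\ge4$ and $d=m(m-1)^2$. For every sufficiently large $g$ there are a curve $Y$ of genus $g$ and a stable bundle $\SE$ on $Y$, of rank $m-1$ and degree $-d$, such that:
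\begin{enumerate}
\item the split rope with conormal bundle $\SE$ is smoothable;
\item the general rope with conormal bundle $\SE$ is not smoothable.
\end{enumerate}
In particular, $(Y,\SE)$ does not satisfy $(**)$.
\end{theorem}

\begin{proof}
We take $Y$ hyperelliptic, $x$ of degree $2$ and $\SE=\SE_\psi$. Then $\deg L=-2(m-1)$ and $\deg\SE=-d$, and (1) is Proposition~\ref{primitive}. We shall prove (2) and stability for general $Y$ and $\psi$. The last assertion then follows from Proposition~\ref{suff}.

\medskip
\noindent\emph{Step 1.} The parameter space.

\smallskip\noindent
For $1\le j\le m-2$ choose a subspace $\Psi_j\subset L^j(V)$ which maps isomorphically onto $H^1(L^j)=L^j(V)/(L^j(U)+L^j(W))$. Put $\Psi=\bigoplus\Psi_j$. We claim that if $\psi,\psi'\in\Psi$, and if an isomorphism $C_\psi\simeq C_{\psi'}$ over $Y$ acts trivially on $L$, then $\psi=\psi'$ and the isomorphism is the identity.

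Indeed, it is given by tuples $\alpha$ over $U$ and $\beta$ over $W$ with $\beta\circ\psi=\psi'\circ\alpha$. Suppose that $\alpha_i=\beta_i=0$ and $\psi_i=\psi_i'$ for $i<j$. Then $\beta_j+\psi_j=\psi_j'+\alpha_j$. The choice of $\Psi_j$ gives $\psi_j=\psi'_j$, and then $\alpha_j=\beta_j=0$ because $H^0(L^j)=0$. The claim follows by induction.

Our choices can be made for the geometric generic hyperelliptic curve. So they can be made over an irreducible affine variety $S_0$ of dimension $2g-1$ which is quasi--finite over the moduli space of curves. Since $H^0(T_Y\otimes\SE_\psi)=0$, the spaces $H^1(T_Y\otimes\SE_\psi)$ have constant dimension $3(m-1)(g-1)+d$. Hence the triples $(Y,\psi,\xi)$, with $Y$ in $S_0$, $\psi\in\Psi$ and $\xi\in H^1(T_Y\otimes\SE_\psi)$, form an irreducible variety $S$. It carries a flat family of ropes $\WY_s$. As $h^1(L^j)\ge g-1$,
\begin{equation}\label{dimS}
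\dim S>\big(2+(m-2)+3(m-1)\big)(g-1)=(4m-3)(g-1).
\end{equation}

\medskip
\noindent\emph{Step 2.} Isomorphisms between members of the family.

\smallskip\noindent
Fix a member $\WY$, with conormal bundle $\SE$. We bound the dimension of the space of pairs formed by a point $s\in S$ and an isomorphism $\WY_s\simeq\WY$. There are finitely many possibilities for the image of $s$ in $S_0$ and for the isomorphism of reduced curves, so we fix these.

The isomorphism of ropes induces an isomorphism $u\colon\SE_\psi\to\SE$. The pair $(\psi,u)$ determines $\xi$. It also determines the isomorphism of ropes, since $H^0(T_Y\otimes\SE)=0$. Next, $u$ carries the multiplication of the ideal $\SE_\psi\subset\SO_{C_\psi}$ to an element $\mu\in\Hom(S^2\SE,\SE)$. Two pairs with the same $\mu$ differ by an isomorphism $C_\psi\simeq C_{\psi'}$ over $Y$. By Step 1, the second pair is determined by the first and by the scalar through which this isomorphism acts on $L$.

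So the dimension is at most $1+\dim\Hom(S^2\SE,\SE)$. The bundle $(S^2\SE)^*\otimes\SE$ is filtered by line bundles whose number and degrees depend only on $m$. Hence the dimension is at most a constant $b$ which does not depend on $g$.

\medskip
\noindent\emph{Step 3.} The general member is not smoothable.

\smallskip\noindent
The ropes $\WY_s$ have arithmetic genus $p_a=m(g-1)+d+1$. Suppose that all of them are smoothable. Then $S$ maps to the closure of $\mathscr M_{p_a}$ in the algebraic stack of all proper curves \cite{St}. This closure has dimension $3p_a-3$, and the fibers of the map are the spaces considered in Step 2. Thus
$$\dim S\le 3m(g-1)+3d+b .$$
By \eqref{dimS} this gives $(m-3)(g-1)<3d+b$, which is false for large $g$. So the smoothable members form a proper closed subset of $S$.

\medskip
\noindent\emph{Step 4.} Stability.

\smallskip\noindent
Let $I_j$ be the $j$th power of the ideal $\SE_\psi\subset\SO_{C_\psi}$. For $j\le m-2$, the extension $I_j/I_{j+2}$ of $L^j$ by $L^{j+1}$ has class $\pm j[\psi_1]\in H^1(L)$. Suppose that $F$ is a nonzero proper subbundle of $\SE_\psi$ whose slope is at least that of $\SE_\psi$. Let $F_j$ be the image of $F\cap I_j$ in $L^j$.

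The bundles $I_j$ with $1<j<m$ have smaller slope than $\SE_\psi$, so $F$ is none of them. Hence $F_j\ne0$ and $F_{j+1}=0$ for some $j\le m-2$, and $F_j=L^j(-D)$ lifts to $I_j/I_{j+2}$. All nonzero $F_i$ have negative degree, so $\deg F_j\ge\deg F>-d$ and $\deg D<d$. Therefore $[\psi_1]$ lies in the kernel of $H^1(L)\to H^1(L(D))$ for an effective divisor $D$ of degree less than $d$. The union of these kernels has dimension less than $2d$, while $h^1(L)\ge g-1$. For large $g$ and general $\psi$, the bundle $\SE_\psi$ is thus stable. Since stability is open, a general point of $S$ gives the required pair $(Y,\SE)$.
\end{proof}

\begin{remark}
Theorem~\ref{main} would be false if the curve $Y$ were kept constant in $(**)$. Take $m=3$, so that $d=12$, and fix a hyperelliptic curve $Y$ of large genus. By the arguments of Steps 1, 2 and 4, the stable bundles $\SE_\psi$ depend on at least $g-1-b$ moduli. Their split ropes are smoothable by Proposition~\ref{primitive}. On the other hand, the smooth triple covers of $Y$ whose trace zero module has degree $-12$ depend on only $24$ parameters.
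\end{remark}

\section{Smoothing of multiplicity $4$ ropes on curves of genus $2$}\label{sec.two}

After Theorem~\ref{sharp} one might still expect $(**)$ to hold whenever \emph{all} ropes with conormal bundle $\SE$ are smoothable. This section shows that this too fails for $m=4$. We start with a smoothing result for bundles obtained by reassembling the pieces of a trace zero module.

\begin{proposition}\label{flip}
Let $\pi\colon X\to Y$ be a connected \'etale cover with trace zero module $\SE_0$. Let $L\subset H\subset\SE_0$ be subbundles such that $L$ and $Q=\SE_0/H$ are line bundles, and put $F=H/L$. Let $\lambda\colon\SO_Y\oplus\SE_0\to Q$ be the projection. Let $y$ be a nonzero rational section of $L$, and let $\partial$ be a nonzero $\kk$--derivation of $\kk(Y)$, extended to $\kk(X)$. Assume that
$$\lambda(y^2)=0,\qquad\lambda(y\,\partial y)\ne0,\qquad h^1(Q\otimes L^{-1})=1 .$$
If $0\to Q\to G\to L\to0$ is a nonsplit extension, then every rope on $Y$ with conormal bundle $F\oplus G$ is smoothable.
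\end{proposition}

\begin{proof}
Since $\lambda(y^2)=0$, the formula $\gamma(\delta\otimes a)(b)=\lambda(a\,\delta b)$ defines a homomorphism of line bundles
$$\gamma\colon T_Y\otimes L\longrightarrow Q\otimes L^{-1}.$$
It is nonzero, so it is surjective on $H^1$.

In $\SB=\pi_*\SO_X[[t]]$ consider
$$J=t^2L[[t]]+t^3H[[t]]+t^4\SE_0[[t]],\qquad\SA=\SO_Y[[t]]\oplus J.$$
We have $t^5\SB\subset t\SA$ and $t^4L\cdot L\subset t^4(\SO_Y\oplus H)\subset t\SA$. Hence $J^2\subset t\SA$. So $\SA$ is a subalgebra, and it defines a model $X\times\Spec R\to\SC$. The special fiber of $\SC$ is the split rope with conormal bundle $J/tJ=L\oplus F\oplus Q$.

Choose an atlas $(U,W,x)$, take $\tilde x=x$ and $\partial=d/dx$, and let
$$\varepsilon=t^2a_1+t^3a_2+t^4a_3,\qquad a_1\in L(V),\quad a_2\in H(V),\quad a_3\in\SE_0(V).$$
Modulo $tA$, the map $\theta_\varepsilon$ fixes $t^3H(V)$ and $t^4\SE_0(V)$, and it satisfies
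$$\theta_\varepsilon(f)\equiv f+\varepsilon\,\partial f,\qquad\theta_\varepsilon(t^2b)\equiv t^2b+t^4a_1\partial b$$
for $f\in\SO_Y(V)$ and $b\in L(V)$. So Proposition~\ref{reglue}(1) applies and gives a smoothable rope. Its conormal bundle is $F\oplus G'$, where $G'$ is the extension of $L$ by $Q$ with cocycle $\gamma(\partial\otimes a_1)$. In the decomposition $L\oplus F\oplus Q$ over $W$, its extension class has the cocycle $\partial\otimes(a_1,\bar a_2,\bar a_3)$.

Now let $\xi\in H^1(T_Y\otimes(F\oplus G))$ be general, and let $\bar\xi$ be its image in $H^1(T_Y\otimes L)$. By the surjectivity of the maps on $H^1$, we have $\gamma(\bar\xi)\ne0$. Choose $a_1$ so that $\partial\otimes a_1$ represents $\bar\xi$. Then $G'$ is nonsplit. Since $h^1(Q\otimes L^{-1})=1$, there is an isomorphism $G'\simeq G$ inducing the identity on $L$. Under it, $\xi$ has a cocycle with $L$--component $\partial\otimes a_1$, so $\xi$ is obtained from suitable $a_2$ and $a_3$. Thus the closed set $\Sigma(Y,F\oplus G)$ is dense.
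\end{proof}

The bundle $G$ in the next theorem is the one that Gunning \cite{Gu} associated with projective structures.

\begin{theorem}\label{genus2}
Let $Y$ be a general curve of genus $2$ and let $N$ be an even theta characteristic on $Y$. Let $0\to N\to G\to N^{-1}\to0$ be a nonsplit extension and put $\SE=\SO_Y\oplus G$. Then every rope on $Y$ with conormal bundle $\SE$ is smoothable, but $(Y,\SE)$ does not satisfy $(**)$.
\end{theorem}

\begin{proof}
We can write $Y$ as $w^2=f_1(x)f_2(x)$, with $f_1=\prod_{i=1}^3(x-e_i)$ and $f_2$ cubic, in such a way that
$$N=\SO_Y(Z),\qquad Z=p_1+p_2+p_3-D .$$
Here $p_i$ is the point over $e_i$ and $D$ is the polar divisor of $x$. We use the generality of $Y$ in two ways.
\begin{itemize}
\item[(a)] The pencil of binary cubics $\langle f_1,f_2\rangle$ contains no nonzero cube. This holds because a general line in $\PP^3$ misses the twisted cubic.
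\item[(b)] If $\SE'$ is the trace zero module of an \'etale cover of $Y$ of degree $4$, then $h^0(\SE'\otimes N)$ does not drop when $Y$, $N$ and the cover are deformed. This holds by semicontinuity, because the moduli stack of such triples is finite and \'etale over $\mathscr M_2$.
\end{itemize}

\medskip
\noindent\emph{Step 1.} Every rope is smoothable.

\smallskip\noindent
Adjoin to $\kk(Y)$ elements $v_1,v_2,v_3$ with $v_i^2=f_1/(x-e_i)$ and $v_1v_2v_3=f_1$. The divisor of $v_i^2$ is $2(Z-p_i)$, and $Z-p_i$ is not principal. We obtain a connected \'etale cover of degree $4$, with
$$\SE_0=\bigoplus_i\SO_Y(Z-p_i)\,v_i,\qquad\det\SE_0\simeq\SO_Y .$$
For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
$$y=\sum_i\frac1{v_i}=\frac1{f_1}\sum_i(x-e_i)v_i,\qquad\lambda(v_i)=e_j-e_k,\qquad\lambda(1)=0 .$$
The $i$th component of $y$ has divisor $p_i-Z$, so $y$ spans a subbundle $L\simeq N^{-1}$. The map $\lambda$ sends $\SE_0$ onto $Q=\SO_Y(Z)=N$. Thus $h^1(Q\otimes L^{-1})=h^1(\omega_Y)=1$.

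We have $\lambda(y)=0$, because $\sum(e_j-e_k)(x-e_i)=0$. So $L\subset H$, where $H$ is the kernel of $\lambda$ on $\SE_0$, and determinants give $H/L\simeq\SO_Y$. Modulo $\kk(Y)$ we have $y^2\equiv2\sum v_i/f_1$, so $\lambda(y^2)=0$. Finally, for $\partial=d/dx$,
$$\partial\Big(\frac{v_i}{f_1}\Big)=-\frac12\Big(\frac{f_1'}{f_1}+\frac1{x-e_i}\Big)\frac{v_i}{f_1},
\qquad\text{so}\qquad\lambda(y\,\partial y)=-\frac1{2f_1}\sum_i\frac{e_j-e_k}{x-e_i}\neq0 .$$
Proposition~\ref{flip} now proves the first assertion.

\medskip
\noindent\emph{Step 2.} Consequences of $(**)$.

\smallskip\noindent
Suppose that $\SY$ and $\EE$ are as in Definition~\ref{limit}. The cover of $\SY_K$ is \'etale, since $\deg\SE=0$. After a finite extension of $K$ it extends to an \'etale cover of $\SY$ with connected special fiber \cite[X, 3.9]{SGA}. Let $\EE'$ be its trace zero module and put $\SE'=\EE'|_Y$. Then $\SE'$ is semistable of degree $0$, it has no nonzero sections, and the trace form $q$ identifies it with its dual.

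Since $\EE_K\simeq\EE'_K$, we have $\det\SE'\simeq\det\SE\simeq\SO_Y$. So the monodromy group is a transitive subgroup of the alternating group $\mathfrak A_4$. It is therefore the Klein four--group or $\mathfrak A_4$.

Torsion line bundles and theta characteristics on $Y$ extend uniquely to $\SY$. If $P$ is a product of such bundles, semicontinuity gives
\begin{equation}\label{semi}
h^0(\EE'_K\otimes P_K)\le h^0(\SE\otimes P).
\end{equation}
Let $\chi$ be a nontrivial torsion line bundle. Since $H^0(N)=0$ and $G$ is nonsplit,
\begin{equation}\label{h0}
\begin{gathered}
h^0(\SE\otimes N)=2,\qquad h^0(\SE\otimes\chi)=h^0(N\otimes\chi),\\
h^0(\SE\otimes N\otimes\chi)=h^0(N\otimes\chi)+1 .
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 3.} The monodromy group is not the Klein four--group.

\smallskip\noindent
Otherwise $\EE'$ is a sum of three line bundles $\chi_i$ of order $2$. By \eqref{semi} and \eqref{h0} with $P=\chi_i$, each $N\otimes\chi_i$ is effective. So it is the theta characteristic of a Weierstrass point, and it remains effective on $\SY_K$. Then $h^0(\EE'_K\otimes N_K)\ge3$, which contradicts \eqref{semi} with $P=N$.

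\medskip
\noindent\emph{Step 4.} The monodromy group is not $\mathfrak A_4$.

\smallskip\noindent
Otherwise a character of $\mathfrak A_4$ of order $3$ gives a line bundle $\chi$ of order $3$ with $\EE'\otimes\chi\simeq\EE'$. Let $\iota$ be the hyperelliptic involution. We identify $H^0(\omega_Y^3)$ with the span of $1,x,x^2,x^3,w$. The sections of $N^3\simeq\SO_Y(p_1+p_2+p_3)$ are the functions $c=\alpha+\beta w/f_1$ with $\alpha,\beta\in\kk$. In $H^0(\omega_Y^3)$ they satisfy
\begin{equation}\label{csq}
c^2=\alpha^2f_1+\beta^2f_2+2\alpha\beta w,\qquad c\cdot\iota^*c=\alpha^2f_1-\beta^2f_2 .
\end{equation}
If $N\otimes\chi\simeq\SO_Y(p)$, then some $c$ has divisor $3p$, and $c\cdot\iota^*c$ is a cube, against (a). So $h^0(N\otimes\chi)=0$. By (b), \eqref{semi} and \eqref{h0},
$$h^0(\SE'\otimes N)=h^0(\EE'_K\otimes N_K)=h^0(\EE'_K\otimes N_K\otimes\chi_K)\le1 .$$

Multiply the isomorphism $\EE_K\simeq\EE'_K$ and its inverse by powers of $t$, so that they extend over $\SY$ with nonzero restrictions $\rho\colon\SE\to\SE'$ and $\rho'\colon\SE'\to\SE$. The composite of the extensions is a power of $t$. This power is positive because $\SE$ is not semistable, so $\rho'\rho=0$. The map $\rho$ kills $\SO_Y$ and $N$. Hence it factors through $N^{-1}$, by a nonzero section $u\in H^0(\SE'\otimes N)$. Dually, $\rho'$ takes values in $N$, and equals $q(u',\cdot)$ for a nonzero $u'\in H^0(\SE'\otimes N)$. The sections $u$ and $u'$ are proportional, so $q(u,u)=0$.

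On the Galois closure, $\SE'$ has an orthonormal frame on which $\mathfrak A_4$ acts by cyclic permutations and even sign changes. Write $u=(u_1,u_2,u_3)$ in this frame. No $u_i$ is zero, since they are permuted transitively up to sign. So $c=u_1u_2u_3$ descends to a nonzero section of $N^3$. For a suitable primitive cube root of unity $\zeta$, the expressions
$$s_\pm=\tfrac13\big(u_1^2+\zeta^{\pm1}u_2^2+\zeta^{\mp1}u_3^2\big)$$
descend to sections of $\omega_Y\otimes\chi^{\pm1}$. The relation $\sum u_i^2=0$ gives
\begin{equation}\label{fermat}
c^2=s_+^3+s_-^3 .
\end{equation}

The linear system $|\omega_Y\otimes\chi|$ consists of one divisor $\Delta$, and $|\omega_Y\otimes\chi^{-1}|$ consists of $\iota\Delta\ne\Delta$. So $3\Delta$ is the divisor of a section of $\omega_Y^3$ of the form $h+w$, with $h$ a binary cubic, and $3\iota\Delta$ is the divisor of $h-w$. It follows that the binary sextic $h^2-f_1f_2$ is a nonzero cube, and that $s_\pm^3$ is a scalar multiple of $h\pm w$.

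Comparing the terms without $w$ in \eqref{csq} and \eqref{fermat}, we see that the nonzero cubic $\alpha^2f_1+\beta^2f_2$ is a multiple of $h$. Thus $h\in\langle f_1,f_2\rangle$, and $h^2-f_1f_2$ is the product of two members of this pencil. Two members are proportional or coprime. In either case both are cubes, since their product is. This contradicts (a), so $(**)$ does not hold.
\end{proof}

We close by indicating what these results leave open.

\begin{remark}
For $m\ge4$ we give no necessary and sufficient condition for smoothability. Theorem~\ref{sharp} shows that such a condition must involve the extension class. Also, Theorem~\ref{genus2} concerns only $m=4$. We do not know whether, for $m\ge5$, there are pairs $(Y,\SE)$ which fail $(**)$ and for which every rope is smoothable.
\end{remark}

\begin{thebibliography}{GGP}

\bibitem[BGK]{BGK} E.~Ballico, E.~Gasparim and T.~K\"oppe, \emph{Smoothing of rational $m$-ropes}, arXiv:0909.0453.

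\bibitem[BE]{BE} D.~Bayer and D.~Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. \textbf{347} (1995), 719--756.

\bibitem[DP]{DP} A.~Deopurkar and A.~Patel, \emph{Vector bundles and finite covers}, Forum Math. Sigma \textbf{10} (2022); arXiv:1608.01711.

\bibitem[Dr1]{Dr1} J.-M.~Dr\'ezet, \emph{Param\'etrisation des courbes multiples primitives}, Adv. Geom. \textbf{7} (2007).

\bibitem[Dr2]{Dr2} J.-M.~Dr\'ezet, \emph{Reducible deformations and smoothing of primitive multiple curves}, arXiv:1409.4175.

\bibitem[Fo]{Fo} L.-Y.~Fong, \emph{Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. \textbf{2} (1993).

\bibitem[GGP]{GGP} F.~J.~Gallego, M.~Gonz\'alez and B.~P.~Purnaprajna, \emph{Deformation of finite morphisms and smoothing of ropes}, Compos. Math. \textbf{144} (2008), 673--688; arXiv:math/0502467. (We use the journal numbering; section numbers in the arXiv version are larger by one.)

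\bibitem[Go]{Go} M.~Gonz\'alez, \emph{Smoothing of ribbons over curves}, J. Reine Angew. Math. \textbf{591} (2006); arXiv:math/0302053.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[SGA]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Gu]{Gu} R.~C.~Gunning, \emph{Special coordinate coverings of Riemann surfaces}, Math. Ann. \textbf{170} (1967).

\bibitem[La]{La} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem[Mi]{Mi} R.~Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. \textbf{107} (1985).

\bibitem[Sc]{Sc} M.~Schaps, \emph{Deformations of Cohen--Macaulay schemes of codimension $2$ and non-singular deformations of space curves}, Amer. J. Math. \textbf{99} (1977).

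\bibitem[St]{St} \emph{The Stacks Project}, chapter ``Moduli of Curves''.

\end{thebibliography}

\end{document}
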